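\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\X}{\mathcal X}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Morse index bounds for the Gelfand-Liouville equation of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for $(-\Delta)^su=\lambda e^u$ in an arbitrary smooth bounded domain of $\R^n$, for every real $s>0$. When $n>2s$ and
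\[
\frac{\Gamma^2(\frac{n+2s}{4})}{\Gamma^2(\frac{n-2s}{4})}<\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}{2})},
\]
we prove that every weak solution of finite Morse index is bounded, and that $\|u\|_{L^\infty}\le C(1+\ind u)$. No maximum principle is needed, so the clamped plate is covered for $5\le n\le 12$. The estimate allows a bounded weight in the equation, and in that class both the dimensions and the linear growth are optimal. It follows that the branch of solutions issuing from zero has infinitely many turning or bifurcation points. For $s=1$ and $3\le n\le 10$ we also find the least possible growth of the Morse index of an entire solution, and show that only radial solutions attain it.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We estimate solutions of the Gelfand-Liouville problem
\begin{equation}\label{main}
(-\Delta)^su=\lambda K(x)e^u\ \ \text{in}\ \ \Omega,\qquad u\in H^s_0(\Omega),
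\end{equation}
in terms of their Morse index, and use the estimate to describe the set of solutions. Here $s>0$, $n>2s$, $\lambda>0$, and $\Omega\subset\R^n$ is a bounded domain with $C^\infty$ boundary. The weight $K$ is bounded and nonnegative, the main case being $K\equiv1$. The space $H_0^s(\Omega)$ consists of the functions in $H^s(\R^n)$ that vanish outside $\Omega$. For $s=2$ this is the clamped condition $u=\partial_\nu u=0$.

For $s=1$ and $3\le n\le9$, Joseph and Lundgren \cite{jl} showed that the solutions in a ball form a curve with infinitely many turning points. Dancer \cite{d} and Dancer and Farina \cite{df} proved that in these dimensions $-\Delta u=e^u$ has no entire solution of finite Morse index. They deduced that in a general domain the branch has infinitely many turning or bifurcation points. Figalli and Zhang \cite{fz} proved that a bound on the index implies a bound on the solution for a large class of supercritical nonlinearities in convex domains. Results of this kind go back to Bahri and Lions \cite{bl} in the subcritical case. The arguments in \cite{d,df,fz} use compactness and give no rate.

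Lions \cite[Section 4.2]{l} asked for a description of the solution set for higher-order equations with exponential nonlinearity. The Liouville theorem of \cite{df} has been extended to $s=2$ by Dupaigne, Ghergu, Goubet and Warnault \cite{dggw}, to $0<s<1$ by Hyder and Yang \cite{hy}, and to $1<s<2$ by Fazly, Wei and Yang \cite{fwy}, whose paper is our starting point. Less is known in bounded domains. For $s=2$, the clamped problem in a ball is treated in \cite{aggm,ddgm,dfg}, and extremal solutions with Navier conditions in \cite{dggw}. For $0<s<1$, stable solutions are treated by Ros-Oton \cite{r} in symmetric convex domains, and by Xiao \cite{x} in the interior and in convex domains, for general convex nonlinearities.

For $s>1$ there are two obstacles to passing from a Liouville theorem to \eqref{main}. The Green function of a general domain may change sign, see \cite{ggs}. Also, the Liouville theorems need a condition at infinity, without which they are false \cite{dggw}, and a blow-up limit need not satisfy it. We shall argue directly in $\Omega$. Write
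\[
\E(u,\phi)=\int_{\R^n}(-\Delta)^{\frac s2}u\,(-\Delta)^{\frac s2}\phi\,dx,\qquad \E(\phi)=\E(\phi,\phi).
\]
This is an inner product on $H^s_0(\Omega)$, and $C_c^\infty(\Omega)$ is dense in that space.

\begin{definition}
A function $u\in H_0^s(\Omega)$ is a \emph{weak solution} of \eqref{main} if $V:=\lambda Ke^u\in L^1_{\rm loc}(\Omega)$ and $\E(u,\phi)=\int V\phi$ for all $\phi\in C_c^\infty(\Omega)$. Its \emph{Morse index} $\ind u$ is the supremum of the dimensions of the subspaces of $C_c^\infty(\Omega)$ on which
\[
\Q(\phi):=\E(\phi)-\int_\Omega V\phi^2dx
\]
is negative definite. The solution is \emph{stable} if $\ind u=0$.
\end{definition}

All the boundary regularity we need is contained in the following linear result. Let $H_0^{s,p}(\Omega)$ be the space of functions in the Bessel potential space $H^{s,p}(\R^n)$ that vanish outside $\Omega$.

\begin{theoremA}[\cite{g}]
For $s>0$ and $1<p<\infty$, the map $v\mapsto(-\Delta)^sv|_\Omega$ is an isomorphism from $H_0^{s,p}(\Omega)$ onto the dual of $H_0^{s,p'}(\Omega)$.
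\end{theoremA}

More precisely, Grubb \cite[Sections 3 and 4]{g} shows that the map is Fredholm and that its kernel lies in $d^sC^\infty(\overline\Omega)\subset H^s_0(\Omega)$, where $d$ is a smoothed distance to $\partial\Omega$. The kernel is therefore trivial for every $p$, and by symmetry so is the cokernel.

Two constants govern the problem:
\[
\Lambda_{n,s}=2^{2s}\frac{\Gamma^2(\frac{n+2s}4)}{\Gamma^2(\frac{n-2s}4)},\qquad
A_{n,s}=2^{2s}\frac{\Gamma(\frac n2)\Gamma(1+s)}{\Gamma(\frac{n-2s}2)} .
\]
The first is the best constant in the Hardy inequality $\Lambda_{n,s}\int|x|^{-2s}\phi^2\le\E(\phi)$, see \cite{h,y}. The second makes $\log(A_{n,s}|x|^{-2s})$ a singular solution of $(-\Delta)^su=e^u$. That solution is unstable exactly when
\begin{equation}\label{cond}
\Lambda_{n,s}<A_{n,s},
\end{equation}
which is the condition in \cite{r,hy,fwy}. It means $3\le n\le9$ for $s=1$ and $5\le n\le12$ for $s=2$. Our main theorem is the following.

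\begin{theorem}\label{th1}
Let $s>0$ and $n>2s$ satisfy \eqref{cond}, and let $0\le K\le1$ be measurable. Every weak solution of \eqref{main} with finite Morse index is continuous in $\overline\Omega$, and
\begin{equation}\label{est1}
\|u\|_{L^\infty(\Omega)}\le C\big(1+\sqrt\lambda+\ind u\big),\qquad C=C(n,s,\Omega).
\end{equation}
If $K\in C^1(\overline\Omega)$ is positive, in particular if $K\equiv1$, then
\begin{equation}\label{est2}
\|u\|_{L^\infty(\Omega)}+\sqrt\lambda\le C(1+\ind u),\qquad C=C(n,s,\Omega,K).
\end{equation}
\end{theorem}

To our knowledge the linear bound is new even for $s=1$. The next result shows that in \eqref{est1} neither the dimensions nor the rate can be improved, for any order or any domain.

\begin{theorem}\label{th2}
Let $s>0$ and $n>2s$. There are $\lambda,c>0$, weights $c\le K_\ep\le1$ and corresponding weak solutions $u_\ep$ of \eqref{main}, for $0\le\ep\le\frac12$, such that $u_0$ is unbounded and
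\[
\|u_\ep\|_{L^\infty(\Omega)}=2s\log\frac1\ep+O(1),\qquad \ind u_\ep\le C\log\frac1\ep\qquad(\ep>0).
\]
If \eqref{cond} fails, all these solutions are stable.
\end{theorem}

For $K\equiv1$ and $s=1,2$, the necessity of \eqref{cond} is known from the ball \cite{jl,ddgm}.

Theorem \ref{th1} extends the theorem of Dancer and Farina on bounded domains to all orders. We regard solutions as points $(\lambda,u)$ of $[0,\infty)\times C(\overline\Omega)$, including $(0,0)$. A solution is a \emph{turning or bifurcation point} if each of its neighborhoods contains two different solutions with the same $\lambda$.

\begin{theorem}\label{th3}
Let $s>0$ and $n>2s$ satisfy \eqref{cond}, and let $K\in C^1(\overline\Omega)$ be positive.
\begin{itemize}
\item[(i)] For each $N$, the solutions with Morse index at most $N$ form a compact set.
\item[(ii)] There is a continuous curve of solutions $(\lambda(t),u(t))$, $t\ge0$, starting at $(0,0)$, along which $\|u(t)\|_{L^\infty}\to\infty$ and $\ind u(t)\to\infty$. It contains infinitely many turning or bifurcation points.
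\item[(iii)] For a residual set of positive weights $K\in C^1(\overline\Omega)$, this curve is analytic and meets no other branch, $\lambda(t)$ has infinitely many strict local maxima and minima, and $\ind u(t)$ takes every nonnegative integer value.
\end{itemize}
\end{theorem}

For entire solutions of the second order equation we can determine the least possible growth of the index, and classify the solutions that attain it. Let $\ind(u;B_R)$ be the index with respect to test functions supported in $B_R$.

\begin{theorem}\label{th4}
Let $3\le n\le10$ and let $u\in C^2(\R^n)$ solve $-\Delta u=e^u$. Then
\begin{equation}\label{growth}
\limsup_{R\to\infty}\frac{\ind(u;B_R)}{\log R}\ge\frac{\sqrt{(n-2)(10-n)}}{2\pi},
\end{equation}
with equality if and only if $u$ is radially symmetric about some point. In particular, every solution of finite Morse index in $\R^{10}$ is radially symmetric.
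\end{theorem}

The last assertion is false for $n\ge11$, as one sees by adding variables to the stable radial solution in $\R^{10}$.

The proof of Theorem \ref{th1} has three parts. First, we represent the Morse index by a measure, so that $u$ is almost stable on every set of small measure. This replaces the counting of disjoint unstable sets, which does not work directly for nonlocal operators. Second, we show that the Riesz potential of $V$ grows toward any point at most at the rate $2s\Lambda_{n,s}/A_{n,s}$ in the logarithmic scale, up to an error controlled by that measure. The comparison of these two constants by means of a Hardy test function comes from \cite{ddm,r}, and is used for homogeneous solutions in \cite{hy,fwy}. We apply it to an arbitrary potential and combine it with Hedberg's splitting \cite{he}. Third, near the boundary, stability makes the source small compared with $u$ wherever $u$ is large, and Theorem A lets us absorb it.

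Section \ref{secind} localizes the Morse index. Section \ref{secest} contains the interior and boundary estimates and the proofs of Theorems \ref{th1} and \ref{th2}. Theorem \ref{th3} is proved in Section \ref{secbr}, and Theorem \ref{th4} in Section \ref{secso}.

\medskip
\begin{center}Notations:\end{center}
\begin{enumerate}
\item[$B_r(x)$] \quad the open ball of center $x$ and radius $r$, with $B_r=B_r(0)$.
\item[$d(x)$] \quad the distance from $x$ to $\partial\Omega$.
\item[$\Phi$] \quad the fundamental solution $c_{n,s}|x|^{2s-n}$ of $(-\Delta)^s$, where $c_{n,s}=\Gamma(\frac n2-s)/(4^s\pi^{n/2}\Gamma(s))$.
\item[$Gf$] \quad the solution $v\in H_0^s(\Omega)$ of $(-\Delta)^sv=f$ in $\Omega$.
\item[$\mathcal M$] \quad the Hardy-Littlewood maximal operator.
\item[$C,c$] \quad positive constants whose values may vary.
\end{enumerate}

\section{Localization of the Morse Index}\label{secind}

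This section is linear and does not use \eqref{cond}. Let $0\le V\in L^1_{\rm loc}(\Omega)$ be such that $\phi\mapsto\int V\zeta\phi$ is continuous in the $H^s$ norm for each $\zeta\in C_c^\infty(\Omega)$. This holds if $V$ is locally bounded. It also holds if $V$ comes from a weak solution, since then $\int V\zeta\phi=\E(u,\zeta\phi)$. Assume that the form $\Q$ has finite index $N$.

\begin{lemma}\label{lemrho}
The space $H_0^s(\Omega)$ embeds continuously in $L^2(Vdx)$. There is an absolutely continuous measure $\rho\ge0$ on $\Omega$, of total mass $N$, such that
\begin{equation}\label{rho}
\big(1-\rho(\supp\phi)\big)\int_\Omega V\phi^2dx\le\E(\phi)\qquad\text{for all }\phi\in C_c^\infty(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\phi_1,\dots,\phi_N\in C_c^\infty(\Omega)$ with $\Q(\phi_i,\phi_j)=-\delta_{ij}$. By maximality, $\Q\ge0$ on their $\Q$-orthogonal complement. Hence $\Q(\phi)\ge-\sum_i\Q(\phi,\phi_i)^2\ge-C\E(\phi)$, where $C$ may depend on $V$. This gives the embedding.

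Define a bounded self-adjoint operator $B$ on $H_0^s(\Omega)$ by $\E(B\phi,\zeta)=\int V\phi\zeta$. Its spectral subspace for $(1,\infty)$ has dimension $N$. Take a basis $e_1,\dots,e_N$ of this subspace consisting of eigenfunctions and orthonormal in $L^2(Vdx)$, and set
\[
d\rho=V\sum_{i=1}^Ne_i^2\,dx .
\]
Write $\phi=\sum c_ie_i+\phi'$, with $\phi'$ orthogonal to the $e_i$ for $\E$, and hence also in $L^2(Vdx)$. Then $c_i=\int V\phi e_i$ and $\int V\phi'^2\le\E(\phi')\le\E(\phi)$. By the Cauchy-Schwarz inequality on $\supp\phi$,
\[
\int V\phi^2=\sum_ic_i^2+\int V\phi'^2\le\rho(\supp\phi)\int V\phi^2+\E(\phi).\qedhere
\]
\end{proof}

From now on the constants do not depend on $V$.

\begin{lemma}\label{lemmass}
If $B_{2r}(x)\subset\Omega$, then
\[
\int_{B_r(x)}V\le Cr^{n-2s}\big(1+\rho(B_{2r}(x))\big).
\]
\end{lemma}

\begin{proof}
Consider the dyadic cubes $Q$ of side $\ell_i=2^{-i}r/(4\sqrt n)$, $i\ge0$, that meet $B_r(x)$. Their triples $3Q$ lie in $B_{2r}(x)$. Call $Q$ good if $\rho(3Q)\le\frac12$, and bad otherwise. For a good cube of side $\ell_i$, a cut-off function in \eqref{rho} gives $\int_QV\le C\ell_i^{n-2s}$.

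Each generation contains at most $2\cdot3^n\rho(B_{2r}(x))$ bad cubes, and all sufficiently small cubes are good. Thus $B_r(x)$ is covered by the maximal good cubes. Each of these belongs to generation $0$ or has a bad parent, so there are at most $C(1+\rho(B_{2r}(x)))$ of them in each generation. Since $n>2s$, we can sum over $i$.
\end{proof}

The next estimate is where the two constants in \eqref{cond} meet. It rests on the identity
\begin{equation}\label{cA}
c_{n,s}|\Sn|=\frac{2s}{A_{n,s}} .
\end{equation}

\begin{proposition}\label{proppot}
Let $\vartheta>\Lambda_{n,s}/A_{n,s}$. If $B_{2r}(x)\subset\Omega$ and $0<\sigma\le r$, then
\[
\int_{B_r(x)\setminus B_\sigma(x)}\Phi(x-y)V(y)\,dy\le2s\vartheta\log\frac r\sigma+C\big(1+\rho(B_{2r}(x))\big),\qquad C=C(n,s,\vartheta).
\]
\end{proposition}

\begin{proof}
Take $x=0$. For $g\in C_c^\infty(\R)$ and $\phi(y)=|y|^{-\frac{n-2s}2}g(\log|y|)$, the Mellin transform gives (see \cite{h,y})
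\[
\E(\phi)=\frac{|\Sn|}{2\pi}\int_\R\Theta(\xi)|\hat g(\xi)|^2d\xi,\qquad
\Theta(\xi)=2^{2s}\left|\frac{\Gamma(\frac{n+2s}4+\frac{i\xi}2)}{\Gamma(\frac{n-2s}4+\frac{i\xi}2)}\right|^2,
\]
where $\hat g(\xi)=\int e^{-it\xi}g(t)\,dt$. The function $\Theta$ is smooth and even, and grows like $|\xi|^{2s}$. Hence $\Theta(\xi)\le\Lambda_{n,s}+C(\xi^2+\xi^{2k})$ for an integer $k\ge s$.

For $T>\log4$ and $j\ge0$, put
\[
D_j=\{e^{-(j+1)T}r\le|y|\le e^{-jT}r\},\qquad D_j^*=\{\tfrac12e^{-(j+1)T}r<|y|<2e^{-jT}r\}.
\]
Choose $0\le g\le1$ so that $g(\log|y|)$ equals $1$ on $D_j$ and is supported in $D_j^*$, with derivatives bounded independently of $T$. Then $\E(\phi)\le\Lambda_{n,s}|\Sn|T+C$. If $\rho(D_j^*)\le\delta<1$, then \eqref{rho} and \eqref{cA} give
\[
\int_{D_j}\Phi V\le c_{n,s}\int V\phi^2\le\frac1{1-\delta}\Big(2s\frac{\Lambda_{n,s}}{A_{n,s}}T+C\Big).
\]
Fix $\delta$ small and $T$ large so that the right side is at most $2s\vartheta T$.

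If instead $\rho(D_j^*)>\delta$, cover $D_j$ by a bounded number of balls $B_{|z|/4}(z)$ with $z\in D_j$. Their doubles lie in $D_j^*$, so Lemma \ref{lemmass} gives $\int_{D_j}\Phi V\le C(1+\rho(D_j^*))\le C\rho(D_j^*)$. Now sum over $0\le j\le T^{-1}\log(r/\sigma)$, and note that each point lies in at most two of the sets $D_j^*$.
\end{proof}

\section{A Priori Estimates}\label{secest}

\subsection{The interior estimate}
Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Then $(-\Delta)^s(\chi\Phi)=\delta_0-\psi$, where $\psi$ is smooth and $|\psi(x)|\le C(1+|x|)^{-n-2s}$. Set $\Phi_r(x)=\chi(x/r)\Phi(x)$ and $\psi_r(x)=r^{-n}\psi(x/r)$. If $u\in H_0^s(\Omega)$ and $(-\Delta)^su=V\in L^1_{\rm loc}(\Omega)$, convolution with $\Phi_r$ gives
\begin{equation}\label{mean}
u=\Phi_r*V+\psi_r*u\qquad\text{a.e. in }\{d>r\}.
\end{equation}
We have $|\psi_r*u(x)|\le C\langle u\rangle_{x,r}$, where
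\[
\langle v\rangle_{x,r}:=\int_\Omega\frac{r^{2s}|v(y)|}{(r+|x-y|)^{n+2s}}\,dy .
\]
This quantity changes by a bounded factor if $x$ moves by $O(r)$ or if $r$ changes by a bounded factor.

\begin{proposition}\label{propint}
Assume \eqref{cond} and $0\le K\le1$. Let $u$ be a weak solution of finite Morse index, and let $\rho$ be given by Lemma \ref{lemrho}. If $B_{2r}(x)\subset\Omega$, then
\[
\|u\|_{L^\infty(B_r(x))}\le C(n,s)\,\beta,\qquad\beta:=1+\langle u\rangle_{x,r}+\rho(B_{2r}(x))+\log(1+\lambda r^{2s}).
\]
\end{proposition}

\begin{proof}
Replacing $u$ by $u(x+r\,\cdot)$ and $\lambda$ by $\lambda r^{2s}$, we may take $x=0$ and $r=1$. By \eqref{cond} we can fix $\vartheta\in(\Lambda_{n,s}/A_{n,s},1)$. Fix also $\kappa\in(1,1/\vartheta)$ and an integer $k$ with $\kappa^k>n/(2s)$. Put $h=\frac1{4(k+1)}$ and $r_j=\frac54-jh$, so that $r_{k+1}=1$. By \eqref{mean} with radius $h$ and Proposition \ref{proppot}, for a.e. $y\in B_{5/4}$ and all $0<\sigma\le h$,
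\begin{equation}\label{split}
-C\beta\le u(y)\le\int_{B_\sigma(y)}\Phi(y-z)V(z)\,dz+2s\vartheta\log\frac1\sigma+C\beta .
\end{equation}

Let $M_j=\mathcal M(V\one_{B_{r_j}})$. For $y\in B_{r_{j+1}}$, the integral in \eqref{split} is at most $C\sigma^{2s}M_j(y)$. The choice $\sigma=h(1+M_j(y))^{-1/(2s)}$ gives
\[
V\le\lambda e^u\le e^{C\beta}(1+M_j)^\vartheta\qquad\text{a.e. in }B_{r_{j+1}} .
\]
Since $\vartheta\kappa<1$, the operator $\mathcal M$ is bounded from $L^q(\R^n)$ to $L^{\vartheta\kappa q}(B_2)$ for every $q\ge1$. For $q=1$ this follows from the weak type inequality. Therefore
\[
\|V\|_{L^{\kappa^{j+1}}(B_{r_{j+1}})}\le e^{C\beta}\big(1+\|V\|_{L^{\kappa^j}(B_{r_j})}\big).
\]
Lemma \ref{lemmass} and a covering give $\|V\|_{L^1(B_{r_0})}\le C\beta$. After $k$ steps we obtain $\|V\|_{L^q(B_{r_k})}\le e^{C\beta}$ with $q=\kappa^k$.

For $y\in B_1$, H\"older's inequality now bounds the integral in \eqref{split} by $e^{C\beta}\sigma^{2s-n/q}$. Taking $\sigma=he^{-C'\beta}$ with $C'$ large proves the proposition.
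\end{proof}

\subsection{A linear estimate up to the boundary}
Fix a Whitney partition of $\Omega$ into cubes $Q$ with centers $x_Q$, such that $c\,d_Q\le\operatorname{diam}Q\le d_Q/4$, where $d_Q=d(x_Q)$. The balls $B_{d_Q/2}(x_Q)$ have bounded overlap. For functions $f$, $v$ and a family of numbers $b=(b_Q)$, define
\[
[f]_Q=d_Q^{2s-n}\int_Q|f|,\qquad\langle v\rangle_Q=\langle v\rangle_{x_Q,d_Q},\qquad|b|_p=\Big(\sum_Qd_Q^{\,n-sp}|b_Q|^p\Big)^{1/p}.
\]
If $b$ is viewed as a function constant on each cube, then $|b|_p$ is comparable to $\|d^{-s}b\|_{L^p(\Omega)}$. We shall use $p=2$, which corresponds to the energy, and $p=n/s>2$, for which $\sup_Q|b_Q|\le|b|_{n/s}$.

Let $\X_p$ be the Banach space of $f\in L^1_{\rm loc}(\Omega)$ with $|[f]|_p<\infty$. Bounded functions with compact support in $\Omega$ are dense in $\X_p$, and $\X_{n/s}\subset\X_2$ continuously.

\begin{proposition}\label{proplin}
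Let $2\le p<\infty$. For bounded $f$ with compact support in $\Omega$,
\begin{equation}\label{lin}
|\langle Gf\rangle|_p\le C(n,s,p,\Omega)\,|[f]|_p .
\end{equation}
Consequently $G$ extends to a continuous map $\X_p\to L^1(\Omega)$, and \eqref{lin} holds on $\X_p$.
\end{proposition}

\begin{proof}
For $1<q<\infty$, Hardy's inequality $\|d^{-s}v\|_{L^q}\le C\|v\|_{H^{s,q}}$ holds on $H_0^{s,q}(\Omega)$. It is classical for integer $s$ and follows in general by complex interpolation \cite{t}. Applying it with $q=p$ and $q=p'$, we deduce from Theorem A that
\begin{equation}\label{weighted}
\|d^{-s}Gg\|_{L^p(\Omega)}\le C\|d^sg\|_{L^p(\Omega)}\qquad\text{for }g\in L^\infty(\Omega).
\end{equation}

Let $T$ be the integral operator on $\Omega$ with kernel $k(x,y)=d(x)^s(d(x)+|x-y|)^{-n-s}$. Since $|Tg|\le C\mathcal Mg$, both $T$ and its adjoint $T^*$ are bounded on $L^p(\Omega)$. The kernel changes by a bounded factor when either variable $z$ moves within $B_{d(z)/2}(z)$. Since $d(y)\le d(x)+|x-y|$, we have
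\begin{equation}\label{T}
d^{-s}\langle v\rangle\le C\,T(d^{-s}|v|).
\end{equation}

We remove the singular part of $Gf$ by setting
\[
v_1(x)=\int_\Omega\Phi_{d(y)/2}(x-y)f(y)\,dy,\qquad g(x)=\int_\Omega\psi_{d(y)/2}(x-y)f(y)\,dy .
\]
The function $v_1$ is bounded, has compact support in $\Omega$, and satisfies $(-\Delta)^sv_1=f-g\in L^2(\R^n)$. Thus $v_1\in H_0^s(\Omega)$ and $Gf=v_1+Gg$. By Fubini's theorem and $\int\Phi_r=Cr^{2s}$,
\[
T(d^{-s}|v_1|)\le C\,T(d^s|f|)\le C\,T(d^{-s}[f]).
\]
By the decay of $\psi$ and the inequality $d(x)\le d(y)+|x-y|$,
\[
d^s|g|\le C\,T^*(d^s|f|)\le C\,T^*(d^{-s}[f])\qquad\text{in }\Omega.
\]
These two inequalities, with \eqref{weighted} and \eqref{T}, give \eqref{lin}. The extension exists because $\langle v\rangle_Q$, for any fixed $Q$, is equivalent to $\|v\|_{L^1(\Omega)}$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{th1}]
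Let $N=\ind u$ and $p\in\{2,n/s\}$. For each Whitney cube put
\[
a_Q=\langle u\rangle_Q,\qquad\rho_Q=\rho(B_{d_Q/2}(x_Q)),\qquad\gamma_Q=\log(1+\lambda d_Q^{2s}),\qquad b_Q=a_Q+\rho_Q+\gamma_Q .
\]
Lemma \ref{lemmass} and Proposition \ref{propint} give
\begin{equation}\label{cube}
[V]_Q\le C(1+\rho_Q),\qquad\|u\|_{L^\infty(Q)}\le C(1+b_Q).
\end{equation}
If $b_Q\le1$, then $\lambda d_Q^{2s}\le2$ and $V\le C\lambda$ on $Q$, so $[V]_Q\le C\gamma_Q$. Hence for every cube
\begin{equation}\label{Vb}
[V]_Q\le Cb_Q .
\end{equation}
Since $p\le n/s$, bounded overlap gives $|(\rho_Q)|_p\le C\sum_Q\rho_Q\le CN$. From $\log(1+t)\le\sqrt t$ and dominated convergence,
\begin{equation}\label{gamma}
|\gamma|_p\le C\sqrt\lambda,\qquad\text{and}\qquad|\gamma|_p=o(\sqrt\lambda)\ \text{ as }\lambda\to\infty .
\end{equation}

\emph{Step 1: $V\in\X_2$, and the extended operator satisfies $GV=u$.} By \eqref{T} and Hardy's inequality, $|a|_2\le C\|d^{-s}u\|_{L^2}<\infty$. Thus $V\in\X_2$ by \eqref{Vb}. By Lemma \ref{lemrho}, $\int Vu^2<\infty$. As $V\le e\lambda+Vu^2$, we get $V\in L^1(\Omega)$.

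The functions $V_j=V\one_{\{d>1/j\}}$ are bounded by \eqref{cube}, and they converge to $V$ in $\X_2$. Moreover
\[
\Big|\int(V-V_j)\phi\Big|\le\|V-V_j\|_{L^1}^{1/2}\Big(\int V\phi^2\Big)^{1/2}.
\]
By the embedding in Lemma \ref{lemrho}, $GV_j\to u$ in $H_0^s(\Omega)$. Hence $GV=u$.

\emph{Step 2: proof of \eqref{est1}.} Let $M>1$, and let $S$ be the union of the cubes with $\rho_Q\le1$ and $a_Q\ge M$. We claim that
\begin{equation}\label{outside}
[V]_Q\le C\rho_Q+C_M\gamma_Q\qquad\text{if }Q\not\subset S .
\end{equation}
If $\rho_Q>1$ or $\gamma_Q>1$, this follows from the first inequality in \eqref{cube}. Otherwise $b_Q\le M+2$, and the second inequality gives $[V]_Q\le C_M\lambda d_Q^{2s}\le C_M\gamma_Q$.

For $f\in\X_p$ define
\[
\mathcal F(f)=V\one_{\Omega\setminus S}+\sum_{Q\subset S}\frac{\langle Gf\rangle_Q}{a_Q}\,V\one_Q .
\]
On the cubes of $S$ we have $[V]_Q/a_Q\le C/M$. By Proposition \ref{proplin},
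\[
|[\mathcal F(f)-\mathcal F(g)]|_p\le\frac CM|\langle G(f-g)\rangle|_p\le\frac{C}M|[f-g]|_p .
\]
Fix $M=M(n,s,\Omega)$ so that the last constant is at most $\frac12$ for both values of $p$. By \eqref{outside}, $|[\mathcal F(0)]|_p\le C(N+|\gamma|_p)$. So $\mathcal F$ is a contraction of $\X_2$ and of $\X_{n/s}$.

By Step 1, its fixed point in $\X_2$ is $V$. Since $\X_{n/s}\subset\X_2$, its fixed point in $\X_{n/s}$ is also $V$. Therefore $|[V]|_p\le2|[\mathcal F(0)]|_p$. Applying \eqref{lin} once more, we obtain
\begin{equation}\label{b}
|b|_p\le C(N+|\gamma|_p),\qquad p\in\{2,n/s\}.
\end{equation}
With $p=n/s$, this and \eqref{cube} give $\|u\|_{L^\infty}\le C(1+|b|_{n/s})\le C(1+N+\sqrt\lambda)$. In particular $V$ is bounded, and Theorem A with large $p$ shows that $u$ is H\"older continuous in $\overline\Omega$.

\emph{Step 3: proof of \eqref{est2}.} Let $K\in C^1(\overline\Omega)$ be positive. It suffices to show that $\lambda\le C(1+N)^2$. If $s<1$, the first Dirichlet eigenfunction is positive. Testing the equation with it and using $e^u>u$ gives $\lambda\le C$.

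Let $s\ge1$. Choose $X\in C_c^\infty(\R^n;\R^n)$ equal to the outer normal on $\partial\Omega$, and let $\Psi_t$ be its flow. For $t\ge0$, composition with $\Psi_t$ preserves $C_c^\infty(\Omega)$. The symmetric part of $(-\Delta)^s\circ(X\cdot\nabla)$ is a pseudodifferential operator of order $2s$, so $|\E(\phi,X\cdot\nabla\phi)|\le C\E(\phi)$ on $C_c^\infty(\Omega)$. By Gronwall's inequality and density, $\E(u\circ\Psi_t)\le e^{2Ct}\E(u)$. Hence
\[
\int_\Omega V(u\circ\Psi_t-u)=\E(u,u\circ\Psi_t)-\E(u)\le(e^{Ct}-1)\E(u).
\]
As $u\in H_0^1\cap L^\infty$, we may divide by $t$, let $t\downarrow0$ and integrate by parts. This gives
\[
\lambda\int_{\partial\Omega}K-\lambda\int_\Omega e^u\operatorname{div}(KX)=\int_\Omega V\,X\cdot\nabla u\le C\E(u)=C\int_\Omega Vu .
\]
Therefore $\lambda\le C\int_\Omega V(1+|u|)$.

By \eqref{cube} and \eqref{Vb}, the cubes with $b_Q>1$ contribute at most $C\sum d_Q^{n-2s}b_Q^2=C|b|_2^2$ to this integral. On the other cubes the integrand is at most $C\lambda$, and these cubes lie in $\{d\le C\lambda^{-1/(2s)}\}$. By \eqref{b},
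\[
\lambda\le CN^2+C|\gamma|_2^2+C\lambda^{1-\frac1{2s}} .
\]
The last two terms do not depend on $u$, and they are $o(\lambda)$ as $\lambda\to\infty$ by \eqref{gamma}. Thus $\lambda\le C(1+N)^2$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{th2}]
Assume $0\in\Omega$. Let $V_\ep=A_{n,s}(|x|+\ep)^{-2s}$ and $u_\ep=GV_\ep$. For $\ep>0$ we have $[V_\ep]_Q\le Cd_Q^{2s}$ uniformly in $\ep$. Proposition \ref{proplin} with $p=n/s$ then gives $\langle u_\ep\rangle_Q\le C$. Using \eqref{mean} with $r=d(x)/2$, and then \eqref{cA}, we find
\[
u_\ep(x)=\Phi_{d(x)/2}*V_\ep(x)+O(1)=2s\log\frac1{|x|+\ep}+O(1)\qquad\text{in }\Omega .
\]
By the Hardy inequality, $V_\ep\to V_0$ in the dual of $H_0^s(\Omega)$, so this also holds for $\ep=0$. Thus $V_\ep e^{-u_\ep}$ lies between two positive constants, and we write it as $\lambda K_\ep$.

The Cwikel-Lieb-Rozenblum inequality, valid for $0<s<n/2$ (see \cite{f}), gives $\ind u_\ep\le C\int_\Omega V_\ep^{n/(2s)}\le C\log(1/\ep)$. If \eqref{cond} fails, then $V_\ep\le\Lambda_{n,s}|x|^{-2s}$, and $u_\ep$ is stable.
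\end{proof}

\section{The Global Branch}\label{secbr}

Once the a priori bound is available, we can follow the scheme of Dancer \cite{d,df}.

\begin{proof}[Proof of Theorem \ref{th3}]
After rescaling $\lambda$, Theorem \ref{th1} applies to $K$. Solutions are the zeros of the real analytic map
\[
F:\R\times C(\overline\Omega)\to C(\overline\Omega),\qquad F(\lambda,u)=u-\lambda G(Ke^u).
\]
By Theorem A, $G$ is compact on $C(\overline\Omega)$. So $D_uF$ is Fredholm of index zero, and closed bounded sets of zeros are compact. Part (i) follows from \eqref{est2} and the lower semicontinuity of the index.

(ii) We use the global continuation theorem for analytic maps, due to Dancer \cite{d73}; see \cite[Chapter 9]{bt}. Under the properties just listed, the local curve through the nondegenerate zero $(0,0)$ extends to a continuous, locally injective curve of zeros, defined for $t\in\R$, on which $D_uF$ is invertible except for a discrete set of $t$. Either this curve is a closed loop, or it leaves every bounded set as $t\to\infty$. It passes only once (per period) through each of its nondegenerate points.

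The only zero with $\lambda=0$ is $(0,0)$, and the curve crosses $\{\lambda=0\}$ there. So it is not a loop, and we may assume $\lambda(t)>0$ for $t>0$. By \eqref{est2}, $\ind u(t)\to\infty$. Testing the equation with a fixed cut-off function shows that $\lambda$ is bounded whenever $\|u\|_{L^\infty}$ is. Hence $\|u(t)\|_{L^\infty}\to\infty$.

The index is constant between consecutive degenerate parameters. So there are arbitrarily large $t_0$ across which it changes. Suppose that a neighborhood of $(\lambda_0,u_0)=(\lambda(t_0),u(t_0))$ contains at most one solution for each $\lambda$. Then $\lambda(t)$ is strictly monotone near $t_0$. The Lyapunov-Schmidt reduction of the functional $\frac12\E(u)-\lambda\int Ke^u$ on $H_0^s(\Omega)\cap C(\overline\Omega)$ yields a smooth family of functions $J_\lambda$ on a ball in $\ker D_uF(\lambda_0,u_0)$. For $\lambda$ near $\lambda_0$, each $J_\lambda$ has exactly one critical point. For $t\ne t_0$, the critical point of $J_{\lambda(t)}$ is nondegenerate, with index $\ind u(t)-\ind u_0$. By the homotopy invariance of critical groups \cite[Chapter I]{c}, this number is the same on both sides of $t_0$, a contradiction. Thus $(\lambda_0,u_0)$ is a turning or bifurcation point.

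(iii) Regard $F$ as a function also of $k=\log K\in C^1(\overline\Omega)$. At a zero with $\lambda>0$, the annihilator of the range of $D_uF$ consists of the measures $V\phi\,dx$ with $\phi=G(V\phi)$. Such a measure takes the value $-\int V\phi\dot k$ on $D_kF\,\dot k=-G(V\dot k)$. This vanishes for all $\dot k$ only if $\phi=0$. Hence the full derivative of $F$ is onto.

By the Sard-Smale theorem \cite{sm}, for a residual set of $k$ the derivative $D_{(\lambda,u)}F$ is onto at every solution. The solution set is then an analytic one-dimensional manifold, and we may parametrize the curve analytically. A nonconstant analytic function $\lambda(t)$ fails to be locally injective only at strict local extrema, so (ii) gives infinitely many of these. Finally $\dim\ker D_uF\le1$, so the index changes by at most one at each degenerate point. It starts at $0$ and tends to infinity, and therefore takes every value.
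\end{proof}

\begin{remark}
For a given weight, such as $K\equiv1$, the argument does not distinguish turning points from bifurcation points. Nor does it produce a single value of $\lambda$ with infinitely many solutions.
\end{remark}

\section{The Second Order Gelfand-Liouville Equation}\label{secso}

We prove Theorem \ref{th4} by a blow-down analysis in the spirit of \cite{hy,fwy}, with Lemma \ref{lemmass} in place of stability. Throughout this section
\[
A=2(n-2),\qquad\Lambda=\frac{(n-2)^2}4,\qquad\omega=\sqrt{A-\Lambda},
\]
so that the right side of \eqref{growth} is $\omega/\pi$. Constants may now depend on $u$.

For a center $q$, which is the origin unless stated otherwise, put $v(t,\theta)=u(q+e^t\theta)+2t$. Let $\bar v(t)$ be its mean over $\Sn$. Then
\begin{equation}\label{cyl}
v_{tt}+(n-2)v_t+\Delta_\theta v+e^v=A .
\end{equation}
The usual energy (see \cite{bv}, and \cite{dh} for weak solutions in dimension three) satisfies
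\begin{equation}\label{mono}
E(t)=\int_{\Sn}\Big(\frac12|\nabla_\theta v|^2-\frac12v_t^2+Av-e^v\Big),\qquad E'(t)=(n-2)\int_{\Sn}v_t^2 .
\end{equation}
With $r=e^t$, the divergence theorem and the Pohozaev identities for dilations and translations give
\begin{gather}
r^{2-n}\int_{B_r(q)}e^u=\int_{\Sn}(2-v_t),\qquad
E(t)=\frac{n-2}{r^{n-2}}\int_{B_r(q)}\Big(\frac12|\nabla u|^2-e^u\Big)+\int_{\Sn}(Av-2),\label{poh}\\
\int_{\Sn}\Big[\Big(\frac12|\nabla_\theta v|^2-\frac12(v_t-2)^2-e^v\Big)\theta-(v_t-2)\nabla_\theta v\Big]=0 .\label{bal}
\end{gather}
The spherical mean $\bar u(r)$ is decreasing, so Jensen's inequality gives $-\bar u'\ge re^{\bar u}/n$. Integrating, we get $\bar v\le\log(2n)$.

Let $w=v-\bar v$ and $z(t)=\int_{\Sn}w\,\theta$. Since $\int\nabla_\theta w=(n-1)z$, expanding \eqref{bal} about the constant $\log A$ gives
\begin{equation}\label{linbal}
|z'+z|\le C\,\|v-\log A\|_{C^1}\|w\|_{C^1}
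\end{equation}
on any part $I\times\Sn$ of the cylinder where $\|v-\log A\|_{C^1}$ is bounded. The norms include the $t$ derivative.

\subsection{Blow-down analysis}
In this subsection we assume that
\begin{equation}\label{log}
\ind(u;B_R)=O(\log R)\qquad\text{as }R\to\infty.
\end{equation}
For $j\ge0$, let $N_j$ be the index of $u$ in $\{j-1<\log|x|<j+2\}$, and put $m_j=\sum_{i\ge0}e^{-|i-j|}(1+N_i)$. Functions with disjoint supports are orthogonal for $\Q$ when $s=1$. So \eqref{log} gives $\sum_{j\le J}N_j\le C(J+1)$, and hence $\sum_{j\le J}m_j\le C_0(J+1)$. For an integer $M$, call $j$ \emph{$M$-good} if $m_j\le M$. The $M$-good integers have lower density at least $1-C_0/M$.

\begin{lemma}\label{lemgood}
The energy $E$ is bounded on $[0,\infty)$, and $\int_0^\infty\int_{\Sn}v_t^2<\infty$. For each $M$, the numbers $\bar v(j)$ with $j$ $M$-good are bounded.
\end{lemma}

\begin{proof}
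Let $D_j=\{j\le\log|x|\le j+1\}$. Lemma \ref{lemmass}, applied in the annulus defining $N_j$, gives $\int_{D_j}e^u\le Ce^{(n-2)j}(1+N_j)$. Therefore the potential
\[
P(x)=c_{n,1}\int_{\R^n}\big(|x-y|^{2-n}-(1+|y|)^{2-n}\big)e^{u(y)}dy
\]
converges, and $P(x)\ge-C\log(2+|x|)$. The function $u-P$ is harmonic. Jensen's inequality on unit balls bounds it above by $C\log(2+|x|)$, so it is constant. Differentiating $P$ and summing over annuli, we get
\[
e^{-(n-1)j}\int_{D_j}|\nabla u|\le Cm_j .
\]

Let $j$ be $M$-good, and divide $(j,j+1)$ into $M$ equal intervals. Since $N_j<M$, the solution is stable in one of the corresponding annuli. In every dimension, stable solutions of $-\Delta u=f(u)$ in $B_1$, with $f\ge0$ locally Lipschitz, satisfy $\|\nabla u\|_{L^2(B_{1/2})}\le C(n)\|u\|_{L^1(B_1)}$, see \cite[Theorem 1.2]{cfrs}. We apply this after rescaling and subtracting a constant. With Poincar\'e's inequality, it gives $t\in(j,j+1)$ such that $\int_{\Sn}|\nabla_\theta v(t,\cdot)|^2\le C_M$. Thus
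\[
E(0)\le E(t)\le C_M+A|\Sn|\bar v(t).
\]
Since $\bar v\le\log(2n)$, all the assertions follow from \eqref{mono}.
\end{proof}

\begin{lemma}\label{lemlim}
Let $t_k\to\infty$ with $\bar v(t_k)$ bounded. Along a subsequence, $v(t_k+\cdot,\cdot)$ converges weakly in $H^1_{\rm loc}(\R\times\Sn)$ to a function $\tau(\theta)$, the exponentials converge in $L^1_{\rm loc}$, and
\begin{equation}\label{tau}
-\Delta_\theta\tau+A=e^\tau\quad\text{on }\Sn .
\end{equation}
If $\tau$ is bounded, the convergence holds in $C^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Let $u_k(x)=u(e^{t_k}x)+2t_k$. By Lemma \ref{lemgood} and \eqref{poh}, $u_k$ is bounded in $H^1(B_R)$ for each $R$. Testing the equation with $\zeta^2u_k^+$, for a cut-off $\zeta$, shows that $e^{u_k}$ is locally uniformly integrable. Since $v_t$ is square integrable, any weak limit has the form $u_\infty=\tau(\theta)-2\log|x|$. This proves the first part.

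Let $\tau$ be bounded. By elliptic estimates it suffices to rule out $u_k(x_k)\to\infty$ with $x_k\to x\ne0$. Put $r_k=4e^{-u_k(x_k)/2}$, and let $q_k$ maximize $(r_k-|y-x_k|)e^{u_k(y)/2}$ over $B_{r_k}(x_k)$. With $\ep_k=e^{-u_k(q_k)/2}$, we have $\ep_k\to0$ and $e^{u_k}\le4\ep_k^{-2}$ in $B_{2\ep_k}(q_k)$. In particular the mean of $u_k$ over $\partial B_{\ep_k}(q_k)$ is at least $u_k(q_k)-C$.

By \eqref{poh}, the energy of $u_k$ centered at $q_k$ is at least $-C$ at $t=\log\ep_k$ and at most $C$ at $t=0$. By \eqref{mono} and the Cauchy-Schwarz inequality, for $\ep_k<r<1$ the mean of $u_k$ over $\partial B_r(q_k)$ is at least
\[
2\log(1/r)-C\sqrt{\log(1/r)}-C .
\]
This bound passes to the means of $u_\infty$ over $\partial B_r(x)$. It contradicts the boundedness of $u_\infty$ near $x$.
\end{proof}

\begin{proposition}\label{proprad}
If some limit $\tau$ in Lemma \ref{lemlim} is constant, then $u$ is radially symmetric about a point.
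\end{proposition}

\begin{proof}
\emph{Step 1: $v\to\log A$ as $t\to\infty$, with two derivatives.} The constant $\log A$ is isolated in $L^\infty$ among the solutions of \eqref{tau} that satisfy \eqref{bal}. Otherwise, normalized differences would converge in $C^1$ to a nonzero solution of $\Delta_\theta\varphi+A\varphi=0$, with $\int\varphi\,\theta=0$ by \eqref{linbal}. This is impossible, since $\ell(\ell+n-2)=A$ only for $n=3$ and $\ell=1$.

By hypothesis and Lemma \ref{lemlim}, $\|v(t,\cdot)-\log A\|_{L^\infty}$ has lower limit zero. If it did not tend to zero, it would take each small value $\delta>0$ along a sequence $t_k\to\infty$. The corresponding limit $\tau$ is bounded, because traces converge in $L^2$. So the convergence is in $C^2_{\rm loc}$. Then $\tau$ satisfies \eqref{bal} and lies at distance $\delta$ from $\log A$, a contradiction. Elliptic estimates give the convergence of the derivatives.

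\emph{Step 2: an expansion at infinity.} Let $\eta_j$ and $\mu_j$ be the $C^1$ norms of $v-\log A$ and of $w$ on $[j,j+1]\times\Sn$. Both tend to zero. On this set
\[
w_{tt}+(n-2)w_t+\Delta_\theta w+Aw=O(\eta_j\mu_j),\qquad z'+z=O(\eta_j\mu_j).
\]
The function $w$ has no spherical harmonic of degree zero, and $z$ determines its part of degree one. For degree $\ell\ge2$, the characteristic exponents solve $\xi^2+(n-2)\xi=\ell(\ell+n-2)-A\ge4$. As $n\le10$, one of them is less than $-2$ and the other is greater than $\frac13$. Variation of constants and local elliptic estimates give
\[
\mu_j\le Ce^{-j}+C\sum_{i\le j}e^{-(j-i)}\eta_i\mu_i+C\sum_{i>j}e^{-(i-j)/3}\eta_i\mu_i .
\]
Let $0<\alpha<1$. Since $\eta_i\to0$, this bounds $\sup_j\mu_j/(e^{-\alpha j}+\delta)$ independently of $\delta>0$. Hence $\mu_j=O(e^{-\alpha j})$.

Next, $y=\bar v-\log A$ satisfies $y''+(n-2)y'+Ay=O(y^2+\mu_j^2)$. The characteristic exponents have real part $-\frac{n-2}2\le-\frac12$, so $y$, $y'$ and $y''$ are $O(e^{-t/3})$. Taking $\alpha=\frac{11}{12}$, we get $\eta_j\mu_j=O(e^{-5j/4})$. A second use of variation of constants gives $w=2e^{-t}q\cdot\theta+O(e^{-5t/4})$ in $C^1$, for some $q\in\R^n$. Moving the origin to $q$ removes the first term. With $r=|x|$, we then have
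\begin{equation}\label{exp}
u=\log\frac A{r^2}+o(1),\qquad ru_r\to-2,\qquad\Big|\nabla u-u_r\frac xr\Big|=O(r^{-9/4}).
\end{equation}

\emph{Step 3: moving planes} \cite{gnn}. Fix $h_0>0$. For $h\ge h_0$ and $x_1>h$, let $x^h$ be the reflection of $x$ in $\{x_1=h\}$. Note that $|x|^2-|x^h|^2=2h|x-x^h|$. We claim that $u(x^h)>u(x)$ whenever $|x|\ge R(h_0)$. If $|x^h|\le|x|/2$, this follows from the first relation in \eqref{exp}. Otherwise the other two give
\[
u(x^h)-u(x)\ge\log\frac{|x|}{|x^h|}-C|x|^{-9/4}|x-x^h|\ge|x-x^h|\big(h|x|^{-2}-C|x|^{-9/4}\big)>0 .
\]
In particular $u(x^h)>u(x)$ in all of $\{x_1>h\}$ when $h$ is large. By the claim, the strong maximum principle and Hopf's lemma, this inequality persists for all $h>0$. Letting $h\to0$, and repeating the argument in every direction, we conclude that $u$ is radial.
\end{proof}

\subsection{Proof of Theorem \ref{th4}}

\begin{proof}
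Suppose first that $u$ is radial. The left side of \eqref{growth} does not depend on the center of the balls, so we take $u$ radial about the origin. It is classical that $v\to\log A$, see \cite{jl}. The function $u_r<0$ solves the linearized equation for spherical harmonics of degree one. So only radial functions contribute to the index. By Sturm's theory, $\ind(u;B_R)$ is the number of zeros of $v_t$ in $(-\infty,\log R)$. The function $g=e^{(n-2)t/2}v_t$ solves $g''+(e^v-\Lambda)g=0$, and $e^v-\Lambda\to\omega^2$. Hence this number is $(\omega/\pi+o(1))\log R$, and equality holds in \eqref{growth}.

Now let $u$ be radial about no point. We must prove strict inequality, so we may assume \eqref{log}. By Proposition \ref{proprad}, no limit $\tau$ is constant. Put
\[
\sigma(\tau)=\sup\Big\{\int_{\Sn}\big(e^\tau\varphi^2-|\nabla_\theta\varphi|^2\big):\ \varphi\in C^\infty(\Sn),\ \|\varphi\|_{L^2}=1\Big\}.
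\]
By \eqref{tau}, a constant $\varphi$ gives the value $A$. It is not a critical point, because $e^\tau$ is not constant. Hence $\sigma(\tau)>A$.

By Lemmas \ref{lemgood} and \ref{lemlim}, the functions $e^\tau$ obtained along $M$-good integers form a compact subset of $L^1(\Sn)$. On this set $\sigma$ is lower semicontinuous. So there is $\omega_M>\omega$ such that $\sigma(\tau)>\Lambda+\omega_M^2$ for all these limits.

Fix an integer $T$, and divide $[0,\infty)$ into blocks $[iT,(i+1)T)$. For $\phi=|x|^{-\frac{n-2}2}g(t)\varphi(\theta)$ with $\|\varphi\|_{L^2}=1$, we have
\[
\Q(\phi)=\int\Big[g'^2+\Lambda g^2-g^2\int_{\Sn}\big(e^v\varphi^2-|\nabla_\theta\varphi|^2\big)\Big]dt .
\]
On a block, let $g$ range over the span of the functions $\sin(\pi lt/T)$ with $1\le l\le\omega_MT/\pi$. If $e^v$ is replaced by one of the limits $e^\tau$ and $\varphi$ is chosen suitably, the form is negative definite on this space. By Lemma \ref{lemlim}, all but finitely many of the blocks containing an $M$-good integer therefore carry index at least $\omega_MT/\pi-1$. These blocks have lower density at least $1-C_0/M$.

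Fix an integer $M_0\ge2C_0$, and let $M>M_0$. Adding the contributions of the blocks, we obtain
\[
\liminf_{R\to\infty}\frac{\ind(u;B_R)}{\log R}\ge\frac1\pi\Big[\frac{\omega_{M_0}}2+\Big(\frac12-\frac{C_0}M\Big)\omega\Big]-\frac1T .
\]
As $M,T\to\infty$, the right side tends to $(\omega_{M_0}+\omega)/(2\pi)>\omega/\pi$. This proves the strict inequality. Finally, if $n=10$ and the Morse index is finite, both sides of \eqref{growth} vanish, so $u$ is radial.
\end{proof}

\end{document}
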